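\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\renewenvironment{proof}
{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newtheorem{open}{Open Problem}

\begin{document}
\title{On the Area Requirements of Upward Order-Preserving\\Straight-Line Drawings of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the worst-case area of planar straight-line upward order-preserving grid drawings of $n$-node ordered trees. It is $\Theta(n(\log n/\log\log n)^2)$, whether or not horizontal edges are allowed.

The upper bound is attained with linear height. It improves on the $n2^{O(\sqrt{\log n})}$ bound obtained by Chan in 1999.

The lower bound improves on the classical $\Omega(n\log n)$ bound. Hence the $O(n\log n)$ area known for trees of bounded degree cannot be achieved for all trees.
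\end{abstract}
{\em Keywords:} Graph drawing; ordered tree; upward drawing; ideal drawing; area requirements.

\section{Introduction}\label{se:intro}

An {\em ideal drawing} of a rooted ordered tree places the nodes at points with integer coordinates and draws the edges as non-crossing straight-line segments, in such a way that every node is strictly below its parent and the edges from a node to its children appear in the prescribed left-to-right order. The {\em width} and the {\em height} of the drawing count the grid columns and rows that it meets, and the {\em area} is their product.

The area needed by drawings of this kind has been investigated since the early 90's; see the survey~\cite{df-survey}. Crescenzi, Di Battista, and Piperno~\cite{cdp} showed that some $n$-node binary trees need $\Omega(n\log n)$ area even if children may be reordered. With reordering, this area suffices for all trees; see~\cite{c-revisited}. In 1999, Chan~\cite{c-near} constructed ideal drawings of arbitrary ordered trees in $n2^{O(\sqrt{\log n})}$ area. Garg and Rusu~\cite{gr} obtained the optimal $O(n\log n)$ bound for binary trees, and the same bound for arbitrary ordered trees when children may lie above their parents. Biedl~\cite{b-ideal} proved that width $O(\log n)$ is always possible if the height is disregarded, and that trees of maximum degree $\Delta$ have ideal drawings with width $O(\Delta\log n)$ and height $O(n)$.

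For trees of unrestricted degree, the gap between $\Omega(n\log n)$ and $n2^{O(\sqrt{\log n})}$ has, to our knowledge, remained unchanged since 1999. Chan~\cite{c-revisited} later improved the area bounds for five other types of tree drawings. In his table of results for arbitrary trees~\cite[Table~1]{c-revisited}, ideal drawings and their variant with horizontal edges are the only entries without an $O(n\,\mathrm{polylog}\,n)$ bound.

Our terminology is as follows. Trees are rooted and {\em ordered}, that is, the children of each node come with a left-to-right order. We write $|T|$ for the number of nodes of $T$, and $T_v$ for the subtree formed by a node $v$ and its descendants. A drawing is {\em upward} if no node is above its parent. An upward drawing is {\em order-preserving} if a ray that turns around any node, from the leftward through the downward to the rightward direction, meets the edges to the children in their order. Thus, ideal drawings are the planar straight-line upward order-preserving grid drawings without horizontal edges. The $y$-axis points {\em downwards}, and logarithms are binary.

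In this paper we close the gap. Neither of the two known bounds turns out to be tight.

\begin{theorem}\label{th:main}
Every $n$-node ordered tree has an ideal drawing in $O(n(\log n/\log\log n)^2)$ area. For every $n$, some $n$-node ordered tree needs $\Omega(n(\log n/\log\log n)^2)$ area in every planar straight-line upward order-preserving grid drawing, and in particular in every ideal drawing.
\end{theorem}

Section~\ref{se:upper} contains the upper bound. We start from the scheme that Covella, Frati, and Patrignani~\cite{cfp} use for orthogonal drawings of ternary trees. There, subtree sizes are compared with a threshold $n/p$, a heavy path is drawn explicitly and turns at a node selected by the sizes of its subtrees, and what hangs off the explicit paths is drawn inductively in disjoint boxes. A size threshold also underlies Chan's bound~\cite{c-near}. Our paths turn many times, switching between the two sides of the drawing as in~\cite{b-ideal,gr}, and we select the turns by the shifting argument of Baker~\cite{baker}. A turn wastes height in proportion to the subtrees attached to it. The new ingredient is to draw exactly these subtrees narrower than the others, at a price that keeps the total height linear.

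Section~\ref{se:lower} contains the lower bound. It shows that, in a narrow drawing, frequent turns are unavoidable and the height that they waste accumulates from one level of the recursion to the next.

Section~\ref{se:conclusions} lists some open problems. From now on, drawings are ideal unless stated otherwise.

\section{Upper Bound}\label{se:upper}

The upper bound of Theorem~\ref{th:main} has the following explicit form.

\begin{theorem}\label{th:upper}
Let $p\geq 2$ be an integer with $p^p>n$. Every $n$-node ordered tree has an ideal drawing with width at most $42p^2$ and height at most $42n$.
\end{theorem}

The smallest admissible $p$ is in $O(\log n/\log\log n)$, so this gives the claimed area.

A drawing is {\em left-anchored} ({\em right-anchored}) if the root lies in its leftmost (rightmost) column, and hence at a top corner of its bounding box. A tree {\em fits in} $w\times\eta$ if it has both a left-anchored and a right-anchored drawing with width at most $w$ and height at most $\eta$.

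\subsection{Choosing the Turns}

Let $T$ be a tree with $m$ nodes. A node $v$ is {\em heavy} if $|T_v|>m/p$, and {\em light} otherwise. The heavy nodes form a tree that contains the root and has fewer than $p$ leaves. A {\em light subtree} is a subtree $T_v$ such that $v$ is light and its parent is heavy.

A heavy node is {\em plain} if it has exactly one heavy child. The {\em index} of a plain node is the number of its plain proper ancestors. Given a residue class modulo $10p$, the {\em turning nodes} are the plain nodes, other than the root, whose index is in that class. A light subtree is {\em special} if it is attached to a turning node, and {\em ordinary} otherwise. We choose the class that minimizes the total size of the special subtrees.

The root of $T$ and the heavy children of the turning nodes are called {\em heads}. Deleting the edges between the heads and their parents splits the tree of heavy nodes into {\em pieces}, each rooted at a head. The {\em generation} of a heavy node is the number of its turning proper ancestors.

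\begin{property}\label{pr:decomposition}
The following statements hold.
\begin{enumerate}[(a)]
\item The special subtrees have at most $m/(10p)$ nodes in total.
\item Each generation has fewer than $p$ heads.
\item No head is a turning node.
\item Each node of a piece is at distance at most $11p$ from the head of the piece.
\end{enumerate}
\end{property}

\begin{proof}
A light subtree is special for at most one residue class, which gives (a). Heads of the same generation have disjoint subtrees, each with more than $m/p$ nodes, which gives (b). The root is not turning, and the index of a plain child of a turning node is in the next residue class, which gives (c).

For (d), take a downward path in a piece and omit its last node. Each remaining node has a heavy child and is not turning. Fewer than $p$ of them have two or more heavy children. The others are plain and have consecutive indices, and only the root of $T$ can have its index in the chosen class. Hence there are at most $10p$ of them.
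\end{proof}

\subsection{The Geometric Construction}

The next lemma assembles a drawing of $T$ from drawings of its light subtrees.

\begin{lemma}\label{le:assemble}
Let $1\leq g<w$ be integers and let $W=w+24p$. Suppose that each ordinary subtree $S$ fits in $w\times\eta(S)$ and each special subtree $S$ fits in $(w-g)\times\eta(S)$. If $T$ has $b$ heavy nodes, then $T$ fits in $W\times\eta$, where
\[
\eta= b+\sum_{S\ \mathrm{ordinary}}\eta(S)+\frac{W}{g}\sum_{S\ \mathrm{special}}\eta(S).
\]
\end{lemma}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=3.6mm,y=-2.7mm,font=\small]
\draw[dotted] (1,-0.5)--(1,21.5) (22,-0.5)--(22,21.5);
\filldraw[fill=gray!20] (3,2) rectangle (15,3);
\filldraw[fill=gray!70] (10,5) rectangle (15,6);
\filldraw[fill=gray!70] (4,12) rectangle (9,13);
\filldraw[fill=gray!20] (2,16) rectangle (14,17);
\filldraw[fill=gray!20] (8,18) rectangle (20,19);
\filldraw[fill=gray!20] (9,20) rectangle (21,21);
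\draw (2,1)--(3,2) (3,4)--(10,5) (3,4)--(4,12) (1,0)--(2,16)
      (21,15)--(20,18) (22,11)--(21,20);
\draw[thick] (2,1)--(3,4)--(22,11) (1,0)--(2,14)--(21,15);
\foreach \a/\b in {1/0,2/1,3/4,22/11,2/14,21/15} \fill (\a,\b) circle (1.6pt);
\node[left] at (1,0) {$u_1$};
\node[above right] at (2,1) {$u_2$};
\node at (3.7,5.3) {$v$};
\node[right] at (22,11) {$v'$};
\end{tikzpicture}
\caption{An even generation with heads $u_1$ and $u_2$, followed by the beginning of the next generation. Ordinary subtrees are light gray and special subtrees are dark gray.}
\label{fig:construction}
\end{figure}

\begin{proof}
By symmetry, it suffices to construct a left-anchored drawing in the columns $1,\dots,W$; see Fig.~\ref{fig:construction}. The drawing is built from {\em blocks}. Each block occupies consecutive rows and starts on the row after the last row of the previous block. The first block is the root of $T$, placed in column $1$.

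We handle the generations in increasing order and describe an even one. For an odd generation, exchange left with right and column $c$ with column $W+1-c$. Let $u_1,\dots,u_s$ be the heads of the generation, in the left-to-right order of $T$. We maintain the invariant that they have already been placed, from top to bottom in this order, with $u_i$ in column $i$.

For $i=s,s-1,\dots,1$, we {\em process} the children of $u_i$ from right to left. To process a node $v$ whose parent is in column $c-1$, we append a block that has $v$ on its first row and in column $c$. There are three cases.

\begin{itemize}
\item If $v$ is light, the block is a left-anchored drawing of $T_v$.
\item If $v$ is heavy and not turning, the block consists of $v$ alone. We then process the children of $v$ from right to left.
\item If $v$ is turning, let $v'$ be its heavy child. Take left-anchored drawings of the special subtrees of $v$ that come to the right of $v'$. Stack them from the row after $v$ downwards, in right-to-left order, with their roots in column $c+g$. Let $\sigma\geq 0$ be their total height. If $v$ is the $k$-th turning node processed in this generation, place $v'$ in column $W+1-k$, exactly $\lfloor \sigma W/g\rfloor+1$ rows below $v$. The block consists of $v$, $v'$, the stack, and the edges from $v$ to $v'$ and to the roots in the stack. We then process the remaining children of $v$ from right to left.
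\end{itemize}

By Property~\ref{pr:decomposition}(c), every turning node of the generation is processed. These nodes are met in right-to-left order, so the mirrored invariant holds for the next generation. By Property~\ref{pr:decomposition}(b) and~(d), the heavy nodes of the generation lie to the left of column $12p$. Hence its light subtrees lie to the left of column $12p+w=W-12p$, whereas the new heads lie to the right of column $W-p$. In particular, the width is at most $W$. Each heavy node accounts for one row, each ordinary subtree $S$ for at most $\eta(S)$ rows, and each special subtree $S$ for at most $\eta(S)W/g$ rows. This gives the bound on the height.

Every node is strictly below its parent. Call {\em slope} of an edge the number of rows it descends per column. In a block of the third type, the edge $(v,v')$ has slope greater than $\sigma/g$, so it passes below the stack. The edges from $v$ to the stack have distinct slopes, which are at most $\sigma/g$, and they reach column $c+g$ only at their ends. Hence every block is planar. Moreover, the edges from a heavy node of an even generation to its children all go to the right, and their slopes strictly increase from the rightmost child to the leftmost one. Hence the order of the children is preserved.

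It remains to consider the edges outside the blocks. Each of them joins a heavy node $u$ to the top node $v$ of a later block. By symmetry, assume that the generation of $u$ is even, and let $c$ be the column of $u$. The interior of $(u,v)$ lies in the {\em lane} $c<x<c+1$.

We claim that every block strictly between those of $u$ and $v$ lies in the half-plane $x\geq c+1$. This is clear for the blocks created while processing earlier children of $u$. Other blocks occur only if $u$ is the head $u_c$. They either arise from $u_s,\dots,u_{c+1}$, and then lie to the right of these heads, or were created for the previous generation after $u_c$ was placed. In the latter case, each of their nodes is one of $u_{c+1},\dots,u_s$ or lies to the right of column $12p$. This proves the claim.

The block of $v$ also lies in $x\geq c+1$. Below $u$, the block of $u$ meets the lane only in edges incident to $u$, whose slopes differ from that of $(u,v)$. Thus $(u,v)$ meets the blocks only at its ends. Finally, consider another edge in the same lane that is outside the blocks and has upper end $u^*\neq u$, say with $u^*$ below $u$. Even and odd generations use different lanes, so $u^*$ is in column $c$. By the claim, $u^*$ is then below $v$, and the two edges are disjoint.
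\end{proof}

\subsection{Trading Width for Height}

Let $W_0=42p^2$. The induction carries a parameter $z$, which counts the columns granted to a tree in excess of a fixed allowance. The height per node is inversely proportional to $z$.

\begin{lemma}\label{le:tradeoff}
Let $i\geq 0$ and $z\geq 1$ be integers with $41ip+z\leq W_0$. Every tree with $m<p^i$ nodes fits in $(41ip+z)\times (mW_0/z)$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ there is no such tree. For $i\geq 1$, set
\[
z'=z+17p,\qquad g=\lfloor z'/2\rfloor,\qquad z''=z'-g,\qquad w=41(i-1)p+z'.
\]
Every light subtree has at most $m/p<p^{i-1}$ nodes. By induction with parameter $z'$, each ordinary subtree $S$ fits in $w\times(|S|W_0/z')$. By induction with parameter $z''$, each special subtree $S$ fits in $(w-g)\times(|S|W_0/z'')$.

Lemma~\ref{le:assemble} gives width at most $w+24p=41ip+z\leq W_0$. For the height, note that $W_0/z'\geq 1$ and that $gz''\geq ((z')^2-1)/4\geq zz'/4$. By Property~\ref{pr:decomposition}(a), the height is at most
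\[
\frac{mW_0}{z'}+\frac{W_0}{g}\cdot\frac{m}{10p}\cdot\frac{W_0}{z''}
\;\leq\;\frac{mW_0}{zz'}\left(z+\frac{4W_0}{10p}\right)
\;=\;\frac{mW_0}{z}\cdot\frac{z+16.8p}{z+17p}\;\leq\;\frac{mW_0}{z}.
\]
This completes the induction.
\end{proof}

Theorem~\ref{th:upper} is the case $i=p$ and $z=p^2$ of Lemma~\ref{le:tradeoff}.

\section{Lower Bound}\label{se:lower}

We now construct trees for which the width in Theorem~\ref{th:upper} cannot be reduced by more than a constant factor without a large increase in height.

Fix an integer $h\geq 2$, and let $D=h^7$ and $B=2hD$. Let $U_0$ be the complete binary tree with $2^h-1$ nodes. For $j=1,\dots,h$, the tree $U_j$ has a path $(v_1,\dots,v_h)$, called its {\em spine}, where $v_1$ is the root. From left to right, the children of $v_i$ are the roots of $D$ copies of $U_{j-1}$, then $v_{i+1}$ if $i<h$, and then the roots of $D$ further copies of $U_{j-1}$. These are the {\em left copies} and the {\em right copies} of $v_i$.

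A {\em $j$-copy} is one of the copies of $U_j$ from which $U_h$ is built, and a {\em spine node} is a node on the spine of any copy. Since $|U_j|+1\leq B(|U_{j-1}|+1)$, the tree $U_h$ has fewer than $N_h=(2B)^h=(4h^8)^h$ nodes.

\begin{theorem}\label{th:lower}
Every ideal drawing of $U_h$ has width greater than $10^{-8}h^2$ or height at least $2^{h/2}N_h$.
\end{theorem}

Throughout the proof we fix a drawing of $U_h$ with width $W\leq 10^{-8}h^2$ and height $H$. We descend through the levels of the construction while keeping track of a set of copies. At each level, either many copies become narrower, which cannot happen often, or many spines repeatedly cross from one side to the other. In the second case, many nodes are confined to a small set of rows.

\subsection{Downward Paths}

Every downward path of the tree is drawn as a strictly $y$-monotone curve. Planarity and the order of the children therefore imply the following.

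\begin{property}\label{pr:order}
Let $P$ and $Q$ be downward paths from a node $v$, where the child of $v$ on $P$ precedes the child of $v$ on $Q$. Then $P$ is strictly to the left of $Q$ at every ordinate greater than $y(v)$ that both paths reach.
\end{property}

The next lemma is the classical width bound for complete binary trees~\cite{cdp}. We include the short proof.

\begin{lemma}\label{le:binary}
Every ideal drawing of the complete binary tree with $2^k-1$ nodes has width at least $k$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k>1$, suppose that the left subtree of the root has a node in the rightmost column and the right subtree has a node in the leftmost column. The paths from the root to these nodes violate Property~\ref{pr:order} at the ordinate of the higher one. Hence one of the two subtrees avoids an extreme column, and induction applies.
\end{proof}

In particular $W\geq h$, and so $h\geq 10^8$. The following lemma limits the number of paths that can pass around a common obstacle. Its mirror image holds as well.

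\begin{lemma}\label{le:excursion}
Let $\xi$ and $y_0$ be real numbers, and let $P_1,\dots,P_k$ be downward paths that leave a node $v$ through distinct children. Suppose that each path starts and ends strictly to the left of the line $x=\xi$, and is strictly to its right at ordinate $y_0$. Then $k\leq W$.
\end{lemma}

\begin{proof}
Number the paths from left to right. Let $K_i$ be the maximal open interval of ordinates that contains $y_0$ and on which $P_i$ is to the right of the line. At both ends of $K_{i+1}$, the path $P_{i+1}$ is on the line. By Property~\ref{pr:order}, neither end belongs to $K_i$, so $K_i\subseteq K_{i+1}$. Hence the maximum abscissa of $P_i$ over $K_i$ strictly increases with $i$. These maxima are attained at nodes, which lie in $k$ distinct columns.
\end{proof}

\subsection{Winding Spines}

A {\em configuration} is a tuple ${\cal C}=(j,l,r,{\cal F})$, where $j\geq 1$ is its {\em level}, $l,\dots,r$ are consecutive columns of the drawing, and $\cal F$ is a non-empty set of $j$-copies drawn within these columns. We associate with it the numbers
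\[
w=r-l+1\qquad\textrm{and}\qquad \delta=\lfloor \sqrt w/64\rfloor,
\]
and we use primes for the numbers associated with a configuration ${\cal C}'$. Lemma~\ref{le:binary} gives $h\leq w\leq W$. Hence $1\leq \delta\leq h/64$ and $\delta\geq\sqrt w/128$.

The following notions are relative to a configuration. The {\em left zone} consists of the first $\delta$ columns among $l,\dots,r$, and the {\em right zone} of the last $\delta$. The {\em middle line} is $x=\mu$, where $\mu=l+\lfloor w/2\rfloor+1/2$. It separates the two zones. A copy is {\em wide} if it has a node in each zone. A node on the spine of a member of $\cal F$ is {\em good} if it has more than $W$ wide left copies and more than $W$ wide right copies. A member of $\cal F$ is {\em winding} if at least $h/2$ nodes of its spine are good. The configuration is {\em winding} if all members of $\cal F$ are.

\begin{lemma}\label{le:winding}
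The spine of a winding copy has a node in the right zone that is above one of its nodes in the left zone. Further, it has at least $h/(16\delta)$ edges whose upper end is to the left of the middle line and whose lower end is to the right of it.
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_\delta$ be good nodes of the spine, from top to bottom. We claim that the subpath from $u_0$ to $u_\delta$ has a node in each zone. By symmetry, suppose that it has none in the right zone. Then it lies to the left of the line $x=\xi$, where $\xi=r-\delta+1/2$.

For each $i$, follow a downward path from $u_i$ through a wide left copy to a node in the right zone. Let $P_i$ be the part of this curve up to its first point on the line $x=\xi$. For $i<\delta$, compare $P_i$ with the curve that follows the spine from $u_i$ to $u_{i+1}$ and then follows $P_{i+1}$. The latter stays in the half-plane $x\leq\xi$. By Property~\ref{pr:order}, $P_i$ ends below it, and so $P_i$ is strictly to the left of $P_{i+1}$ at every ordinate of $P_{i+1}$. The minimum abscissa of each $P_i$ is attained at a node, hence it is an integer, and it is at least $l$. It follows that $P_\delta$ lies in the half-plane $x\geq l+\delta$.

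For each wide right copy of $u_\delta$, take a path from $u_\delta$ to a node of that copy in the left zone. By Property~\ref{pr:order}, this path ends below $P_\delta$, and it is to the right of the line $x=\xi$ at the last ordinate of $P_\delta$. There are more than $W$ such paths, which contradicts Lemma~\ref{le:excursion}. The claim follows.

Now form $\lfloor h/(8\delta)\rfloor\geq h/(16\delta)$ disjoint groups of $2(\delta+1)\leq 4\delta$ consecutive good nodes, and apply the claim to both halves of each group. Within each group, the spine has a downward subpath from the right zone to the left zone, and one from the left zone to the right zone. The latter contains an edge as in the statement.
\end{proof}

A winding configuration can always be reached by giving up some levels and some columns.

\begin{lemma}\label{le:narrow}
Let $(j,l,r,{\cal F})$ be a configuration with $j\geq 256\sqrt W+1$. There are an integer $t\geq 0$ and a winding configuration $(j-t,l',r',{\cal G})$ such that:
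\begin{enumerate}[(a)]
\item each member of $\cal G$ is contained in a member of $\cal F$, and $|{\cal G}|\geq 2^{-5t-1}B^t|{\cal F}|$;
\item $l\leq l'\leq l+t\delta$ and $r-t\delta\leq r'\leq r$; and
\item $\sqrt{w'}\leq\sqrt w-t/256$.
\end{enumerate}
\end{lemma}

\begin{proof}
If at least half of the members of $\cal F$ are winding, keep these and stop.

Otherwise, consider a member that is not winding. More than $h/2$ nodes of its spine are not good, and each of them has at least $D-W\geq D/2$ copies that are not wide. So this member contains at least $B/8$ copies of level $j-1$ that are not wide. In total there are at least $|{\cal F}|B/16$ such copies, and at least $|{\cal F}|B/32$ of them avoid the same zone. Keep these, delete that zone, and repeat with the resulting configuration of level $j-1$.

Such a step does not increase $\delta$, and it decreases $\sqrt w$ by at least $\delta/(2\sqrt w)\geq 1/256$. Hence the number $t$ of steps is less than $256\sqrt W$, the level stays above $1$, and (a)--(c) hold when the process stops.
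\end{proof}

\subsection{The Cost of Winding}

For $j\geq 1$, the {\em span} of a $j$-copy is the smallest interval that contains the ordinates of all the spine nodes in it, including those of the smaller copies that it contains. For a set $\cal F$ of copies, let $Y({\cal F})$ be the union of their spans. We write $\|Y\|$ for the total length of a union $Y$ of intervals. The {\em density} of a configuration ${\cal C}=(j,l,r,{\cal F})$ is
\[
\rho({\cal C})=\frac{|{\cal F}|\,B^j}{\|Y({\cal F})\|}.
\]
Spans have integer ends and positive length, so $Y({\cal F})$ contains at most $2\|Y({\cal F})\|$ integers. The corresponding rows hold at least $|{\cal F}|B^{j-1}$ spine nodes, and each row holds at most $W$. Therefore
\begin{equation}\label{eq:density}
\rho({\cal C})\leq 2BW.
\end{equation}
The main step of the proof shows that the density grows unless columns are lost.

\begin{lemma}\label{le:gain}
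Let ${\cal C}=(j,l,r,{\cal F})$ be a winding configuration with $j\geq 256\sqrt W+2$. There are an integer $t\geq 0$ and a winding configuration ${\cal C}'$ of level $j-1-t$ such that
\[
\sqrt{w'}\leq \sqrt w-t/256\qquad\textrm{and}\qquad\rho({\cal C}')\geq 2^{2-14t}\rho({\cal C}).
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of edges on the spines of the members of $\cal F$ whose upper end is to the left of the middle line $x=\mu$ of $\cal C$ and whose lower end is to the right of it. Let $\cal R$ be the set of right copies of the upper ends of these edges. By Lemma~\ref{le:winding},
\[
|{\cal R}|=D|E|\geq \frac{|{\cal F}|B}{32\delta}.
\]
Apply Lemma~\ref{le:narrow} to $(j-1,l,r,{\cal R})$. We obtain $t$ and a winding configuration $(j',l',r',{\cal G})$ with $j'=j-1-t$ and with the required bound on $w'$. Moreover, $Y({\cal G})\subseteq Y({\cal F})$ and
\begin{equation}\label{eq:count}
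|{\cal G}|\,B^{j'}\geq \frac{2^{-5t-6}}{\delta}\,|{\cal F}|\,B^j.
\end{equation}

{\em Case 1: $2^t>\delta$.} Then $t\geq 1$, so $2^{-5t-6}/\delta\geq 2^{-6t-6}\geq 2^{2-14t}$. We take ${\cal C}'=(j',l',r',{\cal G})$.

\smallskip
{\em Case 2: $2^t\leq\delta$.} We discard at most half of $\cal G$ so that the remaining spans have a short union. Let $\lambda=l'+\delta'-1/2$ and $\xi=r'-\delta'+1/2$ be the inner boundaries of the new zones. We identify $\lambda$, $\mu$, and $\xi$ with the vertical lines at these abscissae; see Fig.~\ref{fig:window}. Let $g=2^t\delta$, so that $(t+1)\delta\leq g\leq\delta^2\leq w/2^{12}$. By Lemma~\ref{le:narrow}(b), we have $\lambda-l\leq g$ and $r-\xi\leq g$. Hence
\begin{equation}\label{eq:lines}
\lambda<\mu<\xi\qquad\textrm{and}\qquad\mu-\lambda\geq w/4.
\end{equation}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=7mm,y=-6mm,font=\small]
\draw[dashed] (2,-0.4)--(2,7.3) (6,-0.4)--(6,7.3) (10,-0.4)--(10,7.3);
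\node[above] at (2,-0.4) {$\lambda$};
\node[above] at (6,-0.4) {$\mu$};
\node[above] at (10,-0.4) {$\xi$};
\draw[very thick] (0,0)--(7,7);
\draw (0,0)--(11,0.6)--(1.6,1.2);
\foreach \a/\b in {0/0,7/7,11/0.6,1.6/1.2} \fill (\a,\b) circle (1.6pt);
\node[above] at (0,0) {$v$};
\node[right] at (11,0.6) {$a$};
\node[above] at (1.6,1.2) {$b$};
\node[below left] at (4,4) {$e$};
\draw[dotted] (-1,0)--(0,0) (-1,2)--(2,2) (-1,6)--(6,6);
\draw[<->] (-1,0)--(-1,2);
\draw[<->] (-1,2)--(-1,6);
\node[left] at (-1,1) {$I_e$};
\node[left] at (-1,4) {$J_e$};
\end{tikzpicture}
\caption{The window $I_e$ and the shadow $J_e$ of an active edge $e$.}
\label{fig:window}
\end{figure}

{\em Windows and shadows.} Consider an edge $e\in E$ with upper end $v$, and let $y_e$ be the ordinate at which $e$ meets $\mu$. A right copy of $v$ is {\em late} if it has a node to the left of $\lambda$ with ordinate at least $y_e$. By Property~\ref{pr:order}, the path from $v$ to such a node is to the right of $\mu$ at ordinate $y_e$. By Lemma~\ref{le:excursion}, at most $W$ right copies of $v$ are late.

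Call $e$ {\em active} if some right copy of $v$ is not late and contains a member of $\cal G$. In this case, let $S_e$ be the leftmost such copy. By Lemma~\ref{le:winding}, $S_e$ contains a downward path $Q_e$ from a node $a$ to the right of $\xi$ to a node $b$ to the left of $\lambda$. Since $S_e$ is not late, we have $y(v)<y(a)<y(b)<y_e$. At ordinate $y(b)$, the edge $e$ is to the left of $b$. Hence $e$ meets $\lambda$ at an ordinate $\tau_e$ with $y(b)<\tau_e<y_e$.

Define the {\em window} $I_e=[y(v),\tau_e]$ and the {\em shadow} $J_e=(\tau_e,y_e)$. As $e$ is a straight-line segment and $x(v)\geq l$, we get from~(\ref{eq:lines})
\begin{equation}\label{eq:ratio}
\frac{\|I_e\|}{\|J_e\|}=\frac{\lambda-x(v)}{\mu-\lambda}\leq\frac{4g}{w}.
\end{equation}

{\em Most spans lie in windows.} Let $e$ be active. A right copy of $v$ is {\em long} if it comes to the right of $S_e$ and contains a member of $\cal G$ whose span is not contained in $I_e$. Such a member has a spine node with ordinate greater than $\tau_e>y(a)$. The descendants of this node include a $0$-copy, which is drawn within the columns $l',\dots,r'$. By Lemma~\ref{le:binary} and since $h>\delta'$, this $0$-copy has a node to the left of $\xi$. The path from $v$ to that node starts and ends to the left of $\xi$. By Property~\ref{pr:order}, it is to the right of $a$, and hence of $\xi$, at ordinate $y(a)$. By Lemma~\ref{le:excursion}, at most $W$ right copies of $v$ are long.

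Discard all the members of $\cal G$ that lie in a late copy, in a long copy, or in some $S_e$. Their number is at most $(2W+1)|E|B^t$. On the other hand, Lemma~\ref{le:narrow}(a) and $2^t\leq\delta$ give $|{\cal G}|\geq D|E|B^t/(2\delta^5)$. Since $12W\delta^5\leq h^7=D$, at most half of $\cal G$ is discarded. Let ${\cal F}'$ be the set of the remaining members, and let ${\cal C}'=(j',l',r',{\cal F}')$. This configuration is winding, and each member of ${\cal F}'$ has its span in the window of an active edge.

\smallskip
{\em The union of the windows is short.} We first show that every window $I_e$ contains an ordinate that lies in no shadow. The path $Q_e$ has a subcurve that stays between $\lambda$ and $\mu$ and runs from a point $(\mu,z_e)$ down to a point $(\lambda,z'_e)$. We have $z_e\in I_e$. Suppose that $z_e\in J_f$ for an active edge $f$. Between the two lines, $f$ runs from $(\lambda,\tau_f)$ to $(\mu,y_f)$. The subcurve starts above $f$, since $z_e<y_f$, and ends below $f$, since $z'_e>z_e>\tau_f$. So $Q_e$ crosses $f$, a contradiction.

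Now let $J=(\alpha,\beta)$ be a connected component of the union of the shadows, and let $e$ be an active edge with $J_e\subseteq J$. Then $z_e\leq\tau_e<\beta$ and $z_e\notin J$, hence $z_e\leq\alpha\leq\tau_e$. Thus $I_e$ contains $\alpha$, and by~(\ref{eq:ratio}) its length is at most $(4g/w)\|J\|$. The union of the windows of all such edges therefore has length at most $(8g/w)\|J\|$. Every shadow is contained in $Y({\cal F})$, so summing over the components gives
\[
\|Y({\cal F}')\|\leq\frac{8g}{w}\,\|Y({\cal F})\|.
\]
Together with~(\ref{eq:count}), with $|{\cal F}'|\geq|{\cal G}|/2$, and with $w\geq 2^{12}\delta^2$, this yields
\[
\frac{\rho({\cal C}')}{\rho({\cal C})}\;\geq\;\frac{2^{-5t-7}}{\delta}\cdot\frac{w}{8\cdot 2^t\delta}\;=\;2^{-6t-10}\,\frac{w}{\delta^2}\;\geq\;2^{2-6t}\;\geq\;2^{2-14t},
\]
as required.
\end{proof}

We can now prove Theorem~\ref{th:lower}. Define the potential of a configuration as
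\[
\Phi({\cal C})=\log\rho({\cal C})+2j-2^{12}\sqrt w.
\]
The configuration formed by $U_h$ and all $W$ columns has potential at least $\log(B^h/H)+2h-2^{12}\sqrt W$. Its level is $h\geq 256\sqrt W+1$, so Lemma~\ref{le:narrow} turns it into a winding configuration. This changes the potential by at least $-(5t+1)-2t+16t\geq -1$.

We then apply Lemma~\ref{le:gain} until the level is less than $256\sqrt W+2$. Each application lowers the level and changes the potential by at least $(2-14t)-2(1+t)+16t=0$. By~(\ref{eq:density}), the final potential is at most $\log(2BW)+512\sqrt W+4$. Since $2BW\leq 4h^{10}$, we obtain
\[
\log H\;\geq\; h\log B+2h-4608\sqrt W-10\log h-7\;\geq\; h\log B+\frac{3h}{2},
\]
where the last step uses $\sqrt W\leq 10^{-4}h$ and $h\geq 10^8$. Hence $H\geq 2^{h/2}N_h$, and Theorem~\ref{th:lower} is proved.

\subsection{From Width to Area}

It remains to derive the lower bound of Theorem~\ref{th:main}. Given a large $n$, let $h$ be the largest integer with $N_h\leq n/2$. Then $h\in\Theta(\log n/\log\log n)$. Since $N_{h+1}/N_h\in O(h^8)$, we also have $N_h\in\Omega(n/h^8)$.

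Let $T$ consist of a path with $n-|U_h|\geq n/2$ nodes, rooted at one end, with $U_h$ attached below the other end. Every ideal drawing of $T$ has height at least $n/2$. By Theorem~\ref{th:lower}, it also has width $\Omega(h^2)$ or height $\Omega(2^{h/2}n/h^8)$. In both cases its area is in $\Omega(nh^2)$.

Finally, we allow horizontal edges. Let $T^+$ be obtained by giving every node of $T$ a new first child and a new last child, both leaves. In a planar straight-line upward order-preserving drawing, only the edges to the first and to the last child of a node can be horizontal. Hence every such grid drawing of $T^+$ contains an ideal drawing of $T$. The tree $T^+$ has $3n$ nodes, and adding one or two more leaves covers all other sizes. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that the worst-case area of planar straight-line upward order-preserving drawings of $n$-node trees is $\Theta(n(\log n/\log\log n)^2)$. We made no attempt to optimize the constants. Two refinements of the question are left open.

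The trees in our lower bound have polylogarithmic degree, whereas for constant degree the worst-case area is $\Theta(n\log n)$~\cite{b-ideal,cdp}.

\begin{open}
What is the worst-case area of ideal drawings of $n$-node trees of maximum degree $\Delta$, as a function of both $n$ and $\Delta$?
\end{open}

Logarithmic width is always achievable~\cite{b-ideal}, but by Theorem~\ref{th:lower} it can force height $n2^{\Omega(\log n/\log\log n)}$. This is larger than $n\,\mathrm{polylog}\,n$ and smaller than $n^{1+\varepsilon}$ for every fixed $\varepsilon>0$.

\begin{open}
Does every $n$-node ordered tree have an ideal drawing with width $O(\log n)$ and height $n^{1+o(1)}$?
\end{open}

\end{document}
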